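\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\title[Exponential mixing and the Bernoulli property]{Exponential Mixing and the Bernoulli Property, with and without the SRB Hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Cor}{\operatorname{Cor}}
\newcommand{\htop}{h_{\mathrm{top}}}

\begin{document}

\begin{abstract}
We examine the two hypotheses of the theorem that exponentially mixing SRB measures of $C^{1+\alpha}$ diffeomorphisms are Bernoulli.
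First, no rate of mixing is needed: it suffices that, along a sequence of times $n$, some partition into exponentially small sets be almost independent of its $n$-th iterate.
Second, the SRB hypothesis cannot be removed. A nonatomic measure can be exponentially mixing of all orders and have zero entropy, even for a $C^\infty$ diffeomorphism of zero topological entropy. It can also be exponentially mixing and K without being Bernoulli. This answers a question of Dolgopyat, Kanigowski and Rodriguez Hertz.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main theorems}

Throughout, $M$ is a closed Riemannian manifold, $f$ is a $C^{1+\alpha}$ diffeomorphism of $M$, and $\mu$ is an invariant Borel probability measure. For a $\mu$-preserving map $T$, put
\[
\Cor(T)=\sup\Big\{\Big|\int \phi\cdot\psi\circ T\,d\mu-\int\phi\,d\mu\int\psi\,d\mu\Big| \;:\; \|\phi\|_{\mathrm{Lip}},\|\psi\|_{\mathrm{Lip}}\le 1\Big\}.
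\]
The measure is \emph{exponentially mixing} if $\Cor(f^n)\le Ce^{-\chi n}$ for some $C,\chi>0$ and all $n>0$. By interpolation, $C^r$ observables lead to the same notion. It is \emph{exponentially mixing of all orders} if for every $k\ge2$ and $a\in(0,1]$ there are $C,\chi>0$ such that
\begin{equation}\label{allorders}
\Big|\int\prod_{i=1}^k\phi_i\circ f^{n_i}\,d\mu-\prod_{i=1}^k\int\phi_i\,d\mu\Big|
\le Ce^{-\chi\min_i(n_{i+1}-n_i)}\prod_{i=1}^k\|\phi_i\|_{C^a}
\end{equation}
for all $a$-H\"older functions $\phi_i$ and all $n_1<\dots<n_k$.

D.~Dolgopyat, A.~Kanigowski and F.~Rodriguez Hertz \cite{DKRH} showed that exponential mixing implies the Bernoulli property when $\mu$ is smooth. A.~Maldonado \cite{Mal} obtained the same conclusion for SRB measures. Our first result replaces the rate of mixing by a qualitative condition. For finite partitions $\cA,\cB$, let
\[
\beta(\cA,\cB)=\frac12\sum_{A\in\cA,\,B\in\cB}|\mu(A\cap B)-\mu(A)\mu(B)|.
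\]
We say that $(f,\mu)$ is \emph{mixing at exponential scales} if for every $\ep>0$ there is $c>0$ with the following property: for infinitely many $n$, some finite Borel partition $\cA_n$ satisfies
\begin{equation}\label{H}
\operatorname{diam}\cA_n\le e^{-cn}\qquad\text{and}\qquad \beta(\cA_n,f^{-n}\cA_n)\le\ep .
\end{equation}

\begin{mainthm}\label{thmA}
An SRB measure of a $C^{1+\alpha}$ diffeomorphism which is mixing at exponential scales is Bernoulli.
\end{mainthm}

By Lemma \ref{grid}, the hypothesis holds as soon as $\Cor(f^n)\le e^{-\chi n}$ for \emph{infinitely many} $n$. So Theorem \ref{thmA} contains the two results just quoted. It also applies to systems which have zero Lyapunov exponents and whose correlations decay no faster than polynomially; see Appendix \ref{app}.

One would most like to drop the SRB hypothesis altogether. Question 1.4 of \cite{DKRH} concerns an arbitrary nonatomic exponentially mixing measure. It asks whether $f$ must have positive topological entropy, and whether $\mu$ must have positive entropy, be K, or be Bernoulli. We show that all four answers are negative.

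\begin{mainthm}\label{thmB}
Let $\Lambda$ be an infinite, topologically mixing, locally maximal hyperbolic set of $f$. For every $0\le h<\htop(f|_\Lambda)$ there is a nonatomic invariant measure on $\Lambda$ which has entropy $h$, is exponentially mixing of all orders, and is not K. The exponents $\chi$ in \eqref{allorders} can be taken independent of $h$.
\end{mainthm}

For a hyperbolic toral automorphism, the positive exponents of every invariant measure add up to $\htop$, and the only measure of entropy $\htop$ is the SRB measure. Thus the SRB condition cannot be relaxed to allow any positive defect in Pesin's entropy formula, even when the exponent of mixing is fixed.

\begin{mainthm}\label{thmC}
Every closed manifold of dimension at least $3$ carries a $C^\infty$ diffeomorphism of zero topological entropy with a nonatomic invariant measure that is exponentially mixing of all orders.
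\end{mainthm}

The dimension is optimal. By \cite[Proposition 1.3]{DKRH}, applied to $f$ and $f^{-1}$, such a measure has a positive and a negative exponent. On a surface it is therefore hyperbolic, and then $\htop(f)>0$ by \cite{Katok}. Finally, assuming the K property does not restore the implication.

\begin{mainthm}\label{thmD}
Some $C^\infty$ surface diffeomorphism has an invariant measure which is exponentially mixing of all orders and K, but not Bernoulli.
\end{mainthm}

We do not determine the optimal scale in Theorem \ref{thmA}. Appendix \ref{app} shows that $e^{-cn}$ cannot be replaced by $e^{-n^a}$ with $a<1/2$, and the intermediate scales are left open. So is the question of \cite{DKRH} about stretched exponential \emph{rates} of mixing for smooth measures.

\subsection{Historical background}

Weakly mixing hyperbolic measures are Bernoulli if they are smooth (Y.~Pesin \cite{Pes}) or SRB (F.~Ledrappier \cite{Led}). With zero exponents this fails. There are smooth K systems that are not Bernoulli \cite{Rud}, and they can mix at any prescribed polynomial rate \cite{DDKN}. The theorems of \cite{DKRH,Mal} show that exponential mixing overcomes the zero exponents. The paper \cite{Mal} also treats exponential limits of volume, which we do not discuss.

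More recently, M.~Doucette \cite{Dou} studied the Bernoulli property for $PSL_2(\R)$ skew products. C.~Dong and Q.~Qiao \cite{DQ} proved it for skew products with nonzero drift over Anosov maps, with a Gibbs measure in the base and an exponentially mixing SRB measure in the fibre.

On the symbolic side, L.~Flaminio \cite{Fla} constructed, for each $k$, a mixing process of zero entropy in which any $k$ coordinates are independent. Exponential mixing asks for more: it concerns whole blocks, of length proportional to the distance between them.

\subsection{Overview of the proof}

Theorem \ref{thmA} rests on Lemma \ref{boxes}. It says that, once we know an exponentially small box containing $x$, the past of $x$ gives almost no further information about its next $N$ iterates. The idea that center stable holonomies nearly preserve measure at exponentially small scales is due to \cite{DKRH}. Shifting a grid to control boundaries, and pulling boxes back from time $N$, are ideas from \cite{Mal}. We do not construct a fake foliation. Instead we compute the measure of each pulled back box on an arbitrary almost horizontal disc. Two uses of the lemma, joined by \eqref{H}, give the very weak Bernoulli property.

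For the counterexamples, we start with a finitely dependent process. On randomly placed patches of length comparable to $L$, we change its law so that far fewer words occur, while all marginals on sparse sets stay exactly the same. The new law on a patch is an extreme point of a polytope, as in the small sample spaces of D.~Koller and N.~Megiddo \cite{KM}. The patches are placed using the finitely dependent colouring of A.~Holroyd and T.~Liggett \cite{HL}. Each such step lowers the topological entropy by a definite factor, and we iterate. Theorem \ref{thmD} also uses J.~Feldman's method \cite{Fel} for producing K systems that are not Bernoulli.

\subsection{Notation}

We write $\dist_N(x,y)=\max_{0\le k\le N}\dist(f^kx,f^ky)$. For a partition $\xi$, the atom of $x$ is $\xi(x)$ and the conditional measure on it is $\mu^\xi_x$. We write $\xi\le\xi'$ when $\xi'$ refines $\xi$. For a finite partition $\cA$, put
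\begin{gather*}
\partial_t\cA=\{x:\dist(x,M\setminus\cA(x))\le t\},\\
\|\nu-\nu'\|_{\cA}=\tfrac12\sum_{A\in\cA}|\nu(A)-\nu'(A)|.
\end{gather*}
The left shift on any sequence space is denoted by $\sigma$.

\section{Preliminaries}

\subsection{Measure theory}

Let $\xi,\xi'$ be measurable partitions and let $\cQ$ be a finite partition. Under $\mu$ conditioned on $Q\in\cQ$, consider the total variation distance between the joint law of $(\xi(x),\xi'(x))$ and the product of its marginals. We denote its average over $Q$, with weights $\mu(Q)$, by $\beta(\xi,\xi'\mid\cQ)$. We omit $\cQ$ when it is trivial. This quantity is symmetric in $\xi,\xi'$ and does not decrease when they are refined. For finite $\cA$,
\[
\beta(\cA,\xi\mid\cQ)=\int\|\mu_x^{\xi\vee\cQ}-\mu_x^{\cQ}\|_{\cA}\,d\mu(x).
\]
Say that $\cB$ is \emph{$\ep$-determined} by $\cA$ if some map $\cA\to\cB$ sends $\cA(x)$ to $\cB(x)$ for all $x$ outside a set of measure at most $\ep$. For example, this holds if $\operatorname{diam}\cA\le t$ and $\mu(\partial_t\cB)\le\ep$.

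\begin{lemma}\label{beta}
\begin{enumerate}
\item $\beta(\xi,\xi')\le\beta(\xi,\cQ)+\beta(\xi,\xi'\mid\cQ)$.
\item If $\cB$ is $\ep$-determined by $\cA$, then $\beta(\cB,\xi\mid\cQ)\le\beta(\cA,\xi\mid\cQ)+2\ep$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), use $\beta(\xi,\xi')\le\beta(\xi,\xi'\vee\cQ)$ and the triangle inequality for three laws of $\xi(x)$: given $\xi'\vee\cQ$, given $\cQ$, and unconditioned. For (2), replace $\cB(x)$ by the function of $\cA(x)$ that approximates it. On average, this moves each of the two laws being compared by at most $\ep$.
\end{proof}

For a finite partition $\cP$, let $\cP^-=\bigvee_{k\ge1}f^k\cP$. For probability measures $\nu,\nu'$ on $M$, let $\bar d_T(\nu,\nu')$ be the infimum, over couplings $(y,y')$ of $\nu$ and $\nu'$, of the expected proportion of $0\le k<T$ with $\cP(f^ky)\ne\cP(f^ky')$. The partition $\cP$ is \emph{very weak Bernoulli} if
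\[
\inf_{T\ge1}\int\bar d_T(\mu_x^{\cP^-},\mu)\,d\mu(x)=0 .
\]

\begin{theorem}[{\cite{Orn}; see also \cite[Chapter IV]{Shi}}]\label{ornstein}
Let $\mu$ be ergodic. If $\cP_1\le\cP_2\le\cdots$ are very weak Bernoulli partitions whose diameters tend to $0$, then $(f,\mu)$ is Bernoulli.
\end{theorem}

\begin{lemma}\label{grid}
There are $C,q>0$, depending only on $M$, such that for every $0<t<1$ some finite partition $\cA$ of diameter at most $t$ satisfies
\[
\beta(\cA,T^{-1}\cA)\le Ct+Ct^{-q}\Cor(T)
\]
for all $\mu$-preserving maps $T$.
\end{lemma}

\begin{proof}
Embed $M$ in some $\R^D$ and cut it by a cubic grid whose mesh is a small constant times $t$. There are $O(t^{-D})$ atoms. Averaging over translations of the grid, we find one with $\mu(\partial_{t^2}\cA)=O(t)$. The functions $\phi_A=\min\{1,t^{-2}\dist(\cdot,M\setminus A)\}$ have Lipschitz norm at most $2t^{-2}$, and $\sum_A\|1_A-\phi_A\|_{L^1(\mu)}=O(t)$. Replacing $1_A$ by $\phi_A$ gives the claim with $q=2D+4$.
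\end{proof}

If $\Cor(f^n)\le e^{-\chi n}$ for infinitely many $n$, the choice $t=e^{-\chi n/(2q)}$ shows that $(f,\mu)$ is mixing at exponential scales.

\subsection{Pesin theory}

Let $\mu$ be ergodic, with smallest positive exponent $\lambda$. Let $E^u$ and $E^{cs}$ be the sums of the Oseledets spaces with positive and with nonpositive exponents. Put $d=\dim M$ and $u=\dim E^u$. On $\R^d=\R^u\times\R^{d-u}$ we use the norm $|(a,b)|=\max\{|a|,|b|\}$, built from the Euclidean norms.

We use Lyapunov charts in the following standard form \cite[Chapter 5]{BP}. For each small $\delta>0$ there are, on an invariant set of full measure, a measurable function $\ell\ge1$ with $\ell\circ f^{\pm1}\le e^\delta\ell$ and measurable linear isomorphisms $L_x\colon\R^d\to T_xM$ such that:
\begin{itemize}
\item[(L1)] $L_x$ maps the two factors onto $E^u(x)$ and $E^{cs}(x)$, and $\|L_x^{\pm1}\|\le\ell(x)$;
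\item[(L2)] with $\Psi_x=\exp_x\circ L_x$, the map $F_x=\Psi_{fx}^{-1}\circ f\circ\Psi_x$ is defined for $|z|\le\ell(x)^{-1}$, and there $\|D_zF_x-D_0F_x\|\le\ell(x)|z|^\alpha$;
\item[(L3)] $D_0F_x=A_x\oplus B_x$, with $\|A_x^{-1}\|\le e^{-\lambda+\delta}$ and $\|B_x\|\le e^\delta$.
\end{itemize}

\subsection{SRB measures}

A measurable partition $\xi$ is \emph{subordinate} if almost every $\xi(x)$ is a relatively compact subset of the immersed unstable manifold $W^u(x)$ and contains a neighbourhood of $x$ in it. The measure $\mu$ is \emph{SRB} if it has a positive exponent almost everywhere and, for subordinate $\xi$, almost every $\mu_x^\xi$ is absolutely continuous with respect to the volume of $W^u(x)$.

\begin{lemma}\label{past}
Let $\mu$ be an ergodic SRB measure. There is an increasing sequence of finite partitions, with diameters tending to $0$, such that each member $\cP$ satisfies $\mu(\partial_t\cP)=O(t)$ and admits a subordinate partition $\xi$ with $\cP^-\le\xi\le f^{-1}\xi$.
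\end{lemma}

\begin{proof}
The monotone function $R\mapsto\mu(B(p,R))$ is differentiable at almost every $R$. Take the partitions generated by larger and larger finite families of balls with such radii. Then $\mu(\partial_t\cP)=O(t)$.

By \cite[Proposition 3.1]{LS} there is a subordinate partition $\xi_0\le f^{-1}\xi_0$. Put $\xi=\xi_0\vee\cP^-$. For almost every $x$, a small unstable disc around $x$ has preimages under $f^k$ of diameter $O(e^{-\lambda k/2})$. By Borel--Cantelli, $f^{-k}x\notin\partial_{e^{-\lambda k/4}}\cP$ for all large $k$. Also $f^{-k}x\notin\partial_0\cP$ for all $k$. Hence a smaller disc lies in $\cP^-(x)$, and $\xi$ is subordinate.
\end{proof}

\section{Constructing boxes and cells}

No mixing is assumed in this section.

\begin{lemma}\label{boxes}
Let $\mu$ be an ergodic SRB measure, let $\xi$ be subordinate, and let $\ep,\gamma>0$. For every large $N$ there are finite Borel partitions $\cQ\le\cC$ such that:
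\begin{itemize}
\item[(P1)] $\mu(\partial_{e^{-2\gamma N}}\cQ)\le\ep$;
\item[(P2)] the atoms of $\cC$ whose $\dist_N$-diameter exceeds $e^{-\gamma N/2}$ have total measure at most $\ep$;
\item[(P3)] $\beta(\cC,\xi\mid\cQ)\le\ep$.
\end{itemize}
\end{lemma}

The proof takes four steps. Fix charts for some $\delta<\min\{\alpha\gamma,\lambda\}/20$. Let $\eta>0$ be small in terms of $d$ and $\ep$, and let $N$ be large in terms of everything else. Constants in $O(\cdot)$ depend only on $d$, while $o(\cdot)$ refers to $N\to\infty$. Put
\[
r=e^{-\gamma N},\qquad s=e^{3\delta N}r,\qquad \rho=e^{5\delta N}r,\qquad \theta=e^{-11\delta N}.
\]

\subsection*{Step 1: boxes}

By Lusin's theorem there is a compact set $\Lambda$, of measure greater than $1-\eta$, on which $\ell\le\ell_0$ and $x\mapsto L_x$ is continuous. Hence, for some small $t_0>0$ and all $p,x\in\Lambda$ with $\dist(p,x)<t_0$,
\begin{equation}\label{transition}
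\|D_z(\Psi_x^{-1}\Psi_p)-I\|\le\eta\qquad\text{for }|z|\le2\ell_0t_0 .
\end{equation}
Choose finitely many disjoint open sets $U_i\subset B(p_i,t_0)$, with $p_i\in\Lambda$, which cover $\Lambda$ up to a null set.

For $t\in\{r,s\}$ and each $i$, take a grid of half-open cubes of side $t$ in $\R^d$. The images under $\Psi_{p_i}$ of the cubes contained in $\Psi_{p_i}^{-1}U_i$ are called \emph{$t$-boxes}. A point is \emph{$t$-inner} if it lies in $\Lambda$ and in a $t$-box, and its coordinates are at distance more than $\sqrt\eta\,t$ from the boundary of the cube.

For a random translation of the grid, a given point lies within $\sqrt\eta\,t$ of a face with probability at most $2d\sqrt\eta$. Since $U_i$ is open, the part of it not covered by boxes has measure $o(1)$. So we can choose the grids in such a way that the points which are not $t$-inner have measure $O(\sqrt\eta)$.

Let $\cQ$ consist of the $r$-boxes and the rest of $M$. The maps $\Psi_{p_i}$ do not depend on $N$, so an $r$-inner point is not in $\partial_{r^2}\cQ$. This gives (P1).

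\subsection*{Step 2: cells}

Call $x$ \emph{good} if $x$ is $r$-inner and $f^Nx$ is $s$-inner. Let $Q(x)$ be the $r$-box of $x$ and $R(x)$ the $s$-box of $f^Nx$. The \emph{cell} of a good point is
\[
C(x)=\{y\in Q(x)\cap f^{-N}R(x):\dist_N(x,y)\le\rho\}.
\]
Fix a good $x$, and write $\Psi_k,F_k,A_k,B_k$ for the objects attached to $f^kx$. If $\dist_N(x,y)\le\rho$ and $0\le k\le N$, then
\[
z_k(y)=(a_k(y),b_k(y)):=\Psi_k^{-1}(f^ky)
\]
lies in the ball $\mathbb B=\{|z|\le e^{7\delta N}r\}$. On this ball, (L2) gives
\begin{equation}\label{linear}
\|DF_k-A_k\oplus B_k\|\le\ell_0e^{\delta N}(e^{7\delta N}r)^\alpha\le\theta .
\end{equation}

Call a vector $(a,b)$ \emph{horizontal} if $|b|\le|a|$. Let $v$ be the difference of two points of $\mathbb B$, and $v'$ the difference of their images under $F_k$. By \eqref{linear} and (L3), if $v$ is horizontal then so is $v'$, and $|v'|\ge e^{\lambda/2}|v|$. If $v'$ is not horizontal, then $|v'|\le e^{2\delta}|v|$. Distinguishing whether or not $z_k(y)$ is horizontal, we obtain
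\[
|z_k(y)|\le\max\{e^{2\delta N}|z_0(y)|,\ |z_N(y)|\}.
\]
For $y\in C(x)$ the right side is $O(s)$, by \eqref{transition}. Therefore
\begin{equation}\label{third}
\dist_N(x,y)\le\ell_0e^{\delta N}O(s)\le\rho/3\qquad\text{for all }y\in C(x).
\end{equation}

Suppose that two cells $C(x)$ and $C(x')$ meet. Then they have the same boxes, and $\dist_N(x,x')\le2\rho/3$. By \eqref{third}, each is contained in the other. So cells are equal or disjoint. Distinct cells with the same boxes have $\rho$-separated centres, so there are finitely many cells.

Let $\cC$ consist of the cells and, for each $Q\in\cQ$, the part of $Q$ not covered by cells. The cells contain all good points, and $\rho\le e^{-\gamma N/2}$. This gives (P2).

\subsection*{Step 3: the measure of a cell on a disc}

Let $Q=\Psi_p(H\times V)$ be an $r$-box, where $H\subset\R^u$. A \emph{horizontal disc} in $Q$ is a set $\Delta=\Psi_p(\operatorname{graph}\phi)$, where $\phi\colon H\to V$ is $C^1$ and $\|D\phi\|\le3\eta$. Let $m_\Delta$ be the image on $\Delta$ of normalized Lebesgue measure on $H$. We claim that, for every good $x\in Q$,
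\begin{equation}\label{cellmeasure}
m_\Delta(C(x))=(1+O(\eta))\,(s/r)^u\prod_{k=0}^{N-1}|\det A_k|^{-1}.
\end{equation}
The main term does not depend on $\Delta$.

Write $y(h)=\Psi_p(h,\phi(h))$. Put $E=\{h\in H:y(h)\in C(x)\}$ and $g(h)=a_N(y(h))$. By \eqref{transition}, all chords and tangent vectors of $\Psi_0^{-1}\Delta$ are horizontal, and $h\mapsto a_0(y(h))$ has derivative $I+O(\eta)$. Horizontal chords stay horizontal and expand, so $g$ is injective on $E$.

Tangent spaces also stay horizontal. On them, by \eqref{linear}, the passage from $a_k$ to $a_{k+1}$ has derivative $A_k+O(\theta)$. Since $\|A_k^{-1}\|\le1$ and $N\theta=o(1)$, the Jacobian of $g$ on $E$ is $(1+O(\eta))\prod_k|\det A_k|$. It remains to show that $g(E)$ has volume $(1+O(\eta))s^u$.

Apply \eqref{transition} at $f^Nx$. We get a cube $H'\times V'$ of side $s$, containing $0$ at distance more than $\sqrt\eta\,s$ from its boundary, such that
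\[
H^-\times V^-\subset\Psi_N^{-1}R(x)\subset H^+\times V^+ .
\]
Here $H^\pm,V^\pm$ are cubes of side $(1\pm O(\eta))s$ concentric with $H',V'$. In particular $g(E)\subset H^+$. We now show that $g(E)\supset H^-$.

Put $\tau_k=\min\{e^{\lambda k/2}\eta r,\,2ds\}$. Since $\lambda/2>3\delta$, we have $\tau_N=2ds$. We construct graphs $\Gamma_k$ over the balls $\{|a|\le\tau_k\}$, with horizontal chords, such that
\[
\Gamma_0\subset\Psi_0^{-1}\Delta,\qquad \Gamma_{k+1}\subset F_k\Gamma_k,\qquad |b|\le2de^{2\delta k}r\ \text{ on }\Gamma_k .
\]
Let $h_x\in H$ be the first coordinate of $\Psi_p^{-1}x$. Then $a_0(y(h_x))=O(\eta r)$, and $H$ contains the ball of radius $\sqrt\eta\,r$ around $h_x$. This gives $\Gamma_0$.

On $\Gamma_k$ we have $|z|\le2ds$. So $F_k-A_k\oplus B_k$ is $\theta$-Lipschitz there and has size at most $2d\theta s=o(r)$. By the contraction principle, the projection of $F_k\Gamma_k$ to $\R^u$ contains the ball around $0$ of radius $e^{\lambda-\delta}\tau_k-o(r)\ge\tau_{k+1}$. The bound on $|b|$ persists, because $|b|$ is replaced by at most $e^\delta|b|+o(r)$. This gives $\Gamma_{k+1}$.

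On $\Gamma_N$ we have $|b|=o(s)$. Hence its points over $H^-$ lie in $\Psi_N^{-1}R(x)$. Each of them comes from a point $y\in\Delta$ with $|z_k(y)|\le2ds$ for all $k$, and such a point belongs to $C(x)$. So $g(E)\supset H^-$, and \eqref{cellmeasure} follows.

\subsection*{Step 4: conditional independence}

For almost every $x$, the atom $\xi(x)$ coincides near $x$ with a $C^1$ disc tangent to $E^u(x)$. By the SRB property, almost every $x$ is also a Lebesgue point, with positive value, of the density of $\mu_x^\xi$ on this disc.

Fix such an $x$, and let $N$ be large depending on $x$. Suppose that $x$ is $r$-inner. By \eqref{transition}, $E^u(x)$ has slope less than $2\eta$ in the coordinates of the box. Hence $\Delta_x=\xi(x)\cap\cQ(x)$ is a horizontal disc, and $\mu_x^{\xi\vee\cQ}$ is within $\eta$ of $m_{\Delta_x}$ in total variation.

Choose one horizontal disc in each $r$-box $Q$, and call its measure $m_Q$. For the remaining atom of $\cQ$, take any probability measure. By \eqref{cellmeasure}, the measures $m_{\Delta_x}$ and $m_{\cQ(x)}$ give each cell the same mass up to a factor $1+O(\eta)$. So $\|m_{\Delta_x}-m_{\cQ(x)}\|_{\cC}=O(\eta)$. By dominated convergence, for large $N$,
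\[
\int\|\mu_x^{\xi\vee\cQ}-m_{\cQ(x)}\|_{\cC}\,d\mu(x)=O(\sqrt\eta).
\]
The measure $\mu_x^{\cQ}$ is the average of $\mu_y^{\xi\vee\cQ}$ over $y\in\cQ(x)$. By convexity, the same bound holds with $\mu_x^\cQ$ in place of $\mu_x^{\xi\vee\cQ}$. The triangle inequality gives (P3), and Lemma \ref{boxes} is proved. \qed

\section{From mixing at exponential scales to Bernoulli}

\begin{proof}[Proof of Theorem \ref{thmA}]
We first check ergodicity. Let $E$ be an invariant set. By regularity of $\mu$, the partition $\{E,M\setminus E\}$ is $o(1)$-determined by the partitions $\cA_n$ of \eqref{H}. Lemma \ref{beta}(2) then gives $2\mu(E)(1-\mu(E))\le\ep$ for every $\ep>0$.

Let $\cP$ and $\xi$ be as in Lemma \ref{past}. By Theorem \ref{ornstein}, it suffices to show that $\cP$ is very weak Bernoulli. Fix $\ep>0$, an integer $K\ge1/\ep$, and the constant $c$ given by the hypothesis. Take a large $n$ satisfying \eqref{H}. Apply Lemma \ref{boxes} twice:
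\begin{itemize}
\item with $(N,\gamma)=(n,c/2)$, obtaining $\cQ\le\cC$;
\item with $(N,\gamma)=(Kn,c/(8K))$, obtaining $\cQ'\le\cC'$.
\end{itemize}
By (P1), the sets $\partial_{e^{-cn}}\cQ$ and $\partial_{e^{-cn/4}}\cQ'$ have measure at most $\ep$. Hence $\cQ$ and $\cQ'$ are both $\ep$-determined by $\cA_n$, and
\[
\beta(\cQ,f^{-n}\cQ')\le5\ep .
\]
By (P2), outside a set of measure $\ep$, the atoms of $\cC$ have $f^n$-images of diameter at most $e^{-cn/4}$. So $f^{-n}\cQ'$ is $2\ep$-determined by $\cC$, and (P3) gives
\[
\beta(f^{-n}\cQ',\xi\mid\cQ)\le5\ep .
\]
By Lemma \ref{beta}(1), $\beta(\xi,f^{-n}\cQ')\le10\ep$. We use Lemma \ref{beta}(1) once more, together with $\cP^-\le\xi\le f^{-n}\xi$ and (P3) for $\cC'$:
\begin{equation}\label{eleven}
\beta(\cP^-,f^{-n}\cC')\le\beta(\xi,f^{-n}\cQ')+\beta(f^{-n}\xi,f^{-n}\cC'\mid f^{-n}\cQ')\le11\ep .
\end{equation}

Given $x$, couple $y\sim\mu_x^{\cP^-}$ with $y'\sim\mu$ so that $\cC'(f^ny)\ne\cC'(f^ny')$ has probability $\|\mu_x^{\cP^-}-\mu\|_{f^{-n}\cC'}$. Suppose that the two atoms agree and that this atom is not exceptional in (P2). Then for $n\le k<(K+1)n$, the points $f^ky$ and $f^ky'$ lie in the same atom of $\cP$ unless $f^ky'\in\partial_{e^{-cn/16}}\cP$. Therefore, by \eqref{eleven},
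\[
\int\bar d_{(K+1)n}(\mu_x^{\cP^-},\mu)\,d\mu(x)\le\frac1{K+1}+11\ep+\ep+\mu(\partial_{e^{-cn/16}}\cP)\le14\ep
\]
when $n$ is large.
\end{proof}

\section{Constructing processes of zero entropy}

All processes in this section are stationary and have a finite alphabet. We identify them with shift-invariant measures.

A process is \emph{$R$-dependent} if $(x_i)_{i\le0}$ and $(x_i)_{i>R}$ are independent, and \emph{finitely dependent} if this holds for some $R$. In that case the words on intervals separated by gaps of at least $R$ sites are mutually independent. We call a process \emph{$\kappa$-independent} if for every $k$ there is $R_k$ such that, for every $m$, the words on any $k$ intervals of length $m$ separated by gaps of at least $\kappa km+R_k$ sites are mutually independent.

\begin{proposition}\label{process}
Let $\nu_0$ be finitely dependent and not a point mass. There is a nonatomic $480$-independent process $\nu$ whose support is contained in that of $\nu_0$ and has zero topological entropy.
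\end{proposition}

\subsection{Markers}

Holroyd and Liggett \cite[Theorem 1]{HL} constructed a stationary $1$-dependent process $(c_i)$ with values in $\{1,2,3,4\}$ such that $c_i\ne c_{i+1}$ almost surely. We use it to obtain markers whose range of dependence is linear in their spacing.

\begin{lemma}\label{markers}
For every power of two $L$ there is a stationary $28L$-dependent random set $\omega\subset\Z$, unbounded in both directions, whose consecutive points are at distances in $[L,2L)$.
\end{lemma}

\begin{proof}
For $L=1$ take $\omega=\Z$. Given $\omega$ for $L$, colour its points in order by an independent copy of $(c_i)$. Since $(c_i)$ is stationary, it does not matter where the enumeration starts, and the coloured set is stationary.

The interval $(0,28L]$ contains a point of $\omega$. So, given $\omega$, the colours to its left and to its right are independent. The conditional law of the colours on each side depends only on the part of $\omega$ on that side. Hence the coloured set is $28L$-dependent.

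Keep the points whose colour exceeds the colours of both neighbours. Consecutive kept points $t<t'$ are between $2$ and $6$ steps apart, so $2L\le t'-t<12L$. Insert between them those of the points $t+2L,t+4L,\dots$ that do not exceed $t'-2L$. All gaps now lie in $[2L,4L)$. Membership of a site in the new set is determined by the coloured set within distance $14L$. So the new set is $56L$-dependent.
\end{proof}

\subsection{Lowering the entropy}

Call $S\subset\Z$ \emph{$(k,L)$-sparse} if it is a union of at most $k$ intervals and has at most $L/16$ elements.

\begin{lemma}\label{reduce}
Let $\nu$ be finitely dependent with support $X$, and let $k\ge1$ and $\ep>0$. For every sufficiently large power of two $L$ there is a $30L$-dependent process $\nu'$, with support $X'\subset X$, such that:
\begin{itemize}
\item[(R1)] $\nu'$ and $\nu$ have the same marginal on every $(k,L)$-sparse set;
\item[(R2)] $\htop(X')\le\frac45\htop(X)+\ep$.
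\end{itemize}
\end{lemma}

\begin{proof}
Let $\nu$ be $R$-dependent, and take $L$ with $7L/16\ge(k+1)R$. Put $h'=\htop(X)+\ep$. Choose $B\ge1$ such that, for every $m$, the subshift $X$ has at most $Be^{h'm}$ words of length $m$.

\smallskip
\emph{The weight.} Consider functions $W\ge0$ on $X$, depending only on the coordinates in $[0,L/2)$, such that
\begin{equation}\label{constraints}
\int_E W\,d\nu=\nu(E)
\end{equation}
for every cylinder $E$ based on a $(k,L)$-sparse subset of $[-2L,2L]$. The empty subset gives $\int W\,d\nu=1$. There are at most $(5L)^{2k}$ such subsets, and each carries at most $B^ke^{h'L/16}$ cylinders meeting $X$. So the number of equations is at most
\[
J=(5L)^{2k}B^ke^{h'L/16}.
\]
The solutions form a compact polytope, which contains $W=1$. Let $W$ be an extreme point. Then $W$ is nonzero on at most $J$ words. Indeed, otherwise the homogeneous equations would have a nonzero solution supported on those words, and we could perturb $W$ by it in both directions.

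\smallskip
\emph{The process.} Let $\omega$ be as in Lemma \ref{markers}. For $t\in\omega$, call $[t,t+L/2)$ a \emph{patch}. The intervals between consecutive patches are \emph{corridors}; each has at least $L/2\ge R$ sites. For $\phi$ depending on finitely many coordinates, define
\[
\int\phi\,d\nu_\omega=\int\phi\prod_{t\in\omega\cap I}W\circ\sigma^t\,d\nu ,
\]
where $I$ is a sufficiently large interval around $0$. Enlarging $I$ adds factors of mean one which are independent of everything else in the integrand. So this defines a probability measure $\nu_\omega$ on $X$. Translating $\omega$ shifts $\nu_\omega$, so the average $\nu'=\mathbb E\,\nu_\omega$ is shift-invariant.

\smallskip
\emph{Finite dependence.} Let $\phi$ depend on coordinates $i\le0$, and $\psi$ on coordinates $i>30L$. There is a whole corridor in between, so
\[
\int\phi\psi\,d\nu_\omega=\int\phi\,d\nu_\omega\int\psi\,d\nu_\omega .
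\]
In the first factor the weights with $t>L$ integrate out, and in the second those with $t\le29L$ do. The two factors are thus functions of $\omega\cap(-\infty,L]$ and of $\omega\cap(29L,\infty)$, which are independent. Hence $\nu'$ is $30L$-dependent.

\smallskip
\emph{Property (R1).} Let $E$ be a cylinder based on a $(k,L)$-sparse set $S$. In each corridor, the complement of $S$ has at least $7L/16$ sites and at most $k+1$ components. It therefore contains an interval of $R$ sites. Delete one such interval from each corridor.

What remains is a sequence of segments which are independent under $\nu$. Each contains exactly one patch, and the segment of $t\in\omega$ lies in $[t-2L,t+2L]$. Write $E=\bigcap_tE_t$, where $E_t$ is based on the part of $S$ in that segment. By \eqref{constraints},
\[
\nu_\omega(E)=\prod_t\int_{E_t}W\circ\sigma^t\,d\nu=\prod_t\nu(E_t)=\nu(E).
\]

\smallskip
\emph{Property (R2).} Consider the points $x\in X$ admitting a marker set, with gaps in $[L,2L)$, such that $W(\sigma^tx)>0$ at every marker $t$. They form a closed set of full $\nu'$-measure, which therefore contains $X'$. On a gap of length $g<2L$, the number of possible words is at most
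\[
J\cdot Be^{h'(g-L/2)}=(5L)^{2k}B^{k+1}e^{h'(g-7L/16)}\le(5L)^{2k}B^{k+1}e^{4h'g/5}.
\]
There are $L$ choices for each $g$, and every gap has length at least $L$. Hence
\[
\htop(X')\le\tfrac45h'+L^{-1}\log\big(L(5L)^{2k}B^{k+1}\big),
\]
which gives (R2) for large $L$.
\end{proof}

\subsection{Proof of Proposition \ref{process}}\label{limit}

For $j\ge1$, obtain $\nu_j$ from $\nu_{j-1}$ by Lemma \ref{reduce}, with $k=j$, $\ep=1/j$ and $L=L_j$. Here $L_j\ge16$ is any sequence of powers of two that increases fast enough.

By (R1), the marginal of $\nu_j$ on any given interval is eventually constant. So $\nu_j$ converges to a process $\nu$. The supports $X_j$ decrease, and they all contain the support of $\nu$. By (R2), $\htop(X_j)\to0$.

Take $k$ intervals of length $m$, and let $j\ge k-1$ be minimal with $L_{j+1}\ge16km$. The union of the intervals is $(i,L_i)$-sparse for all $i>j$. So $\nu$ and $\nu_j$ agree on it. Either $j=k-1$, or $L_j<16km$ and $\nu_j$ is $480km$-dependent. Hence $\nu$ is $480$-independent, with $R_k$ the range of dependence of $\nu_{k-1}$.

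In particular $\nu$ is mixing. It has the same one-site marginal as $\nu_0$, so it is not a point mass. A mixing measure that is not a point mass has no atoms. \qed

\section{From processes to diffeomorphisms}

\begin{lemma}\label{holder}
Let $\nu$ be $\kappa$-independent, and let $\pi$ be a H\"older map from its support to $M$ with $\pi\circ\sigma=f\circ\pi$. Then $\pi_*\nu$ is exponentially mixing of all orders. The exponent $\chi$ in \eqref{allorders} depends only on $k$, $a$, $\kappa$ and the H\"older exponent of $\pi$.
\end{lemma}

\begin{proof}
Let $n=\min_i(n_{i+1}-n_i)$ and $m=\lfloor n/(5\kappa k+5)\rfloor$. Each $\phi_i\circ\pi$ is uniformly within $C\vartheta^m\|\phi_i\|_{C^a}$ of a function of the coordinates in $[-m,m]$. Here $\vartheta<1$ depends only on the H\"older exponents. For large $n$, the words on the intervals $[n_i-m,n_i+m]$ are independent.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}

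A Markov partition provides a mixing shift of finite type $Y$, with $\htop(Y)=\htop(f|_\Lambda)$, and a finite-to-one H\"older factor map $Y\to\Lambda$ \cite{Bow1,Bow2}. We use Krieger's embedding theorem \cite{Kri}: a subshift embeds in $Y$ if it has smaller entropy and, for every $n$, no more points of least period $n$ than $Y$ has.

Fix $h<h_1<h_2<\htop(Y)$ and an integer $q$ with $\tau:=h_1/\log q<1$. Let $L$ be a large power of two, and let $\Omega$ be the subshift of marker sets with gaps in $[L,2L)$. Define a subshift $Z$ as follows. Take $\omega\in\Omega$, write arbitrary letters from $\{1,\dots,q\}$ on the first $\lfloor\tau g\rfloor$ sites of each gap of length $g$, and write $0$ elsewhere.

Choosing $\omega$ as in Lemma \ref{markers}, and the letters independently with law $\mathbf p$, gives a finitely dependent process $\zeta$ on $Z$. Its entropy is $h_0+\tau'H(\mathbf p)$. Here $h_0\le L^{-1}\log L$ is the entropy of the markers, and $\tau'\ge\tau-1/L$ is the frequency of nonzero letters. So if $h>0$ and $L$ is large, some $\mathbf p$ makes this entropy equal to $h$. If $h=0$, replace $(Z,\zeta)$ by a one-point system.

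The subshift $Z\times\Omega$ has no periodic point of period less than $L$. For large $L$ its entropy is at most $h_2$, and for every $n\ge L$ the number of its points fixed by $\sigma^n$ is at most
\[
(2L\cdot L^{n/L})^2e^{h_1n}\le e^{h_2n}.
\]
On the other hand, $Y$ has at least $e^{h_2n}$ points of least period $n$ for all large $n$. So $Z\times\Omega$ embeds in $Y$ when $L$ is large. The embedding is a sliding block code, hence Lipschitz. Let $\pi\colon Z\times\Omega\to\Lambda$ be the composition with the factor map.

Apply Proposition \ref{process} to the marker process, obtaining $\nu$ on $\Omega$. Put $\mu=\pi_*(\zeta\times\nu)$. The process $\zeta\times\nu$ is $480$-independent. By Lemma \ref{holder}, $\mu$ is exponentially mixing of all orders, with exponents independent of $h$. Since $\pi$ is finite-to-one, $\mu$ is nonatomic and has entropy $h$.

Suppose that $\mu$ is K. By Pinsker's theorem, a K factor is independent of every zero entropy factor (see \cite[Chapter 18]{Gla}). So the conditional measures of $\zeta\times\nu$ on the fibres of $\pi$ project to $\nu$. This is impossible, because the fibres are finite and $\nu$ is nonatomic. \qed

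\subsection{Proof of Theorem \ref{thmC}}

Let $d\ge3$ be the dimension. Smale's horseshoe can be realized by a compactly supported $C^\infty$ diffeomorphism $g$ of $\R^{d-1}$ which is isotopic to the identity with compact support. On the horseshoe, $g$ is H\"older conjugate to the full $2$-shift. Proposition \ref{process} and Lemma \ref{holder} give a compact invariant set $K$, with $\htop(g|_K)=0$, carrying a nonatomic measure that is exponentially mixing of all orders.

Choose a smooth family of diffeomorphisms $g_t$, supported in a fixed compact set, with $g_0=g$ and $g_t=\mathrm{id}$ for $|t|\ge1$. Put $G(x,t)=(g_tx,t)$. Let $U\subset\R^d$ be an open ball containing $K_0=K\times\{0\}$ and the support of $G$. Choose a smooth function $\phi\ge0$ on $\R^d$ with $\{\phi>0\}=U\setminus K_0$. Let $H$ be the time-one map of the vector field $\phi\,\partial_t$, and put $F=H\circ G$.

The diffeomorphism $F$ is the identity outside $U$, so it can be placed in a chart of any $d$-manifold. On $K_0$ it agrees with $g$, so it has the required invariant measure.

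On $\overline U$ we have $t\circ F\ge t$, with strict inequality on $U\setminus K_0$. The integral of $t\circ F-t$ vanishes for every invariant measure on $\overline U$. Hence every invariant measure is carried by $K_0$ and the fixed points outside $U$, and so has zero entropy. By the variational principle, $\htop(F)=0$. \qed

\subsection{Proof of Theorem \ref{thmD}}

For words $v,w$, let $\bar f(v,w)$ be the smallest proportion of their $|v|+|w|$ letters that must be deleted to make them equal. We use two facts about loosely Bernoulli systems \cite{Fel,ORW}.
\begin{itemize}
\item Bernoulli systems are loosely Bernoulli, and the property passes to factors and to towers.
\item If a process of zero entropy is loosely Bernoulli, then the $\bar f$-distance between two independent words of length $n$ tends to $0$ in probability.
\end{itemize}

Call a process \emph{$a$-separated} if there are $B,c>0$ such that two independent words, of any lengths $p$ and $q$, satisfy $\bar f\le a$ with probability at most $Be^{-c(p+q)}$. The fair coin process is $\frac1{100}$-separated. Indeed, there are at most $e^{0.06(p+q)}$ ways of choosing the deleted letters, and each succeeds with probability at most $2^{-0.49(p+q)}$.

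\begin{lemma}\label{separated}
In Lemma \ref{reduce}, suppose that $\nu$ is $a$-separated, and let $0<a'<a\le\frac1{100}$. If $L$ is large enough, then $\nu'$ is $a'$-separated.
\end{lemma}

\begin{proof}
Put $l=L/32$. Suppose that $\bar f(v,w)\le a'$, and let $n=|v|+|w|$. Following an optimal matching, cut $v=v_1\cdots v_J$ and $w=w_1\cdots w_J$ so that matched letters lie in pieces with the same index. We can arrange that $|v_i|+|w_i|\in\{l,l+1\}$ for $i<J$, and that the last pair has total length at most $l+1$.

The pairs with $\bar f(v_i,w_i)>a$ have total length at most $a'n/a$. So at least $(1-a'/a)n/(l+1)-1$ indices $i<J$ satisfy $\bar f(v_i,w_i)\le a$. For these indices $|v_i|,|w_i|\ge l/4$. Keep every $4000$th of them. We obtain a set $I$ of at least $bn/L-1$ indices, where $b=(1-a'/a)/4000$, whose pieces are separated by at least $30L$ sites in both words.

There are at most $2(5l)^{n/l}$ choices of the cuts and of $I$. For each choice, the events $\bar f(v_i,w_i)\le a$, $i\in I$, are independent under $\nu'\times\nu'$. By (R1), each has probability at most $Be^{-cl}$. The total probability is thus at most
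\[
2(5l)^{n/l}(Be^{-cl})^{bn/L-1},
\]
and this decays exponentially in $n$ when $L$ is large.
\end{proof}

Run the construction of Section \ref{limit} starting from the fair coin process. By Lemma \ref{separated}, we can make each $\nu_j$ $a_j$-separated, with $a_j>\frac1{200}$. We also take $L_{j+1}$ so large that two independent $\nu_j$-words of length $L_{j+1}/16$ satisfy $\bar f\le\frac1{200}$ with probability at most $1/j$. At this length, $\nu$ has the same marginal as $\nu_j$. So the limit $\nu$ has zero entropy and is not loosely Bernoulli.

Let $(e_i)$ be independent and uniform in $\{1,2\}$, and let $x$ be independent of them with law $\nu$. Consider the skew product
\[
T(e,x)=(\sigma e,\sigma^{e_0}x).
\]
Since $\nu$ is mixing, it is totally ergodic, and so $T$ is K by Meilijson's theorem \cite{Mei}. The tower of height $e_0$ over $T$ has $(\sigma,\nu)$ as a factor, through the map $(e,x,i)\mapsto\sigma^ix$. Hence $T$ is not loosely Bernoulli, and in particular it is not Bernoulli.

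Put $S_0=0$ and $S_{i+1}=S_i+e_i$ for $i\in\Z$. The process $y_i=(e_i,x_{S_i},x_{S_i+1})$ has $8$ symbols and is isomorphic to $T$. A word of length $m$ in $y$ reads an interval of at most $2m$ letters of $x$. A gap of $g$ sites in $y$ produces a gap of at least $g-1$ sites in $x$.

Now take $k$ words of $y$ of length $m$, separated by at least $1000km+R_k+1$ sites. Given $e$, they are independent, since $\nu$ is $480$-independent. By stationarity of $\nu$, the conditional law of each word depends only on the $e_i$ in its own interval. So the words are independent, and $y$ is $1000$-independent.

The full $8$-shift is H\"older conjugate to the third iterate of a horseshoe on a surface. Lemma \ref{holder} completes the proof. \qed

\appendix
\section{Examples of mixing at exponential scales}\label{app}

\subsection{Slowly mixing systems}

Suppose that a countable partition $\cP$ is weak Bernoulli. Suppose also that, for some $c>0$ and almost every $x$, the atom of $\bigvee_{|k|\le n}f^k\cP$ at $x$ has diameter at most $e^{-cn}$ for all large $n$. Then $(f,\mu)$ is mixing at exponential scales, however slowly its correlations decay. To see this, start from $\bigvee_{|k|\le n/3}f^k\cP$. Keep finitely many small atoms carrying almost all the mass, cut the rest arbitrarily into small sets, and apply Lemma \ref{beta}(2).

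This is the situation for mixing Young towers with integrable first return time \cite{You}. Examples are the area-preserving maps of \cite{PSS}, whose correlations obey polynomial lower bounds.

\subsection{Skew products}

Let $f$ preserve volume $\mu$, and let $g_t$ be a smooth exponentially mixing flow preserving volume on another closed manifold. Let $\tau\colon M\to\R$ be smooth, with Birkhoff sums $S_n\tau$. Put $F(x,y)=(fx,g_{\tau(x)}y)$. For a product partition $\cA\times\cB$, Fubini's theorem gives
\begin{equation}\label{skew}
\beta\big(\cA\times\cB,F^{-n}(\cA\times\cB)\big)\le\beta(\cA,f^{-n}\cA)+\int\beta(\cB,g_{-S_n\tau(x)}\cB)\,d\mu(x).
\end{equation}

Suppose first that $(f,\mu)$ is mixing at exponential scales and $\int\tau\,d\mu\ne0$. Take $\cB$ from Lemma \ref{grid}, with $t=e^{-c'n}$ and $c'$ small. By the ergodic theorem, the last term of \eqref{skew} tends to $0$. So $F$ is mixing at exponential scales, and it is Bernoulli by Theorem \ref{thmA}. If $f$ is one of the maps of \cite{PSS}, then $F$ is neither exponentially mixing nor hyperbolic, and its base is not Anosov.

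Suppose instead that $f$ is an Anosov diffeomorphism of a torus, that $g_t$ is the geodesic flow of a closed hyperbolic surface, and that $\tau$ has mean zero and is not a coboundary. Then $F$ is not Bernoulli \cite{Rud,DDKN}. Fix $a<a'<1/2$. By the central limit theorem, $|S_n\tau|\ge n^{a'}$ with probability tending to $1$. Take $\cA$ and $\cB$ from Lemma \ref{grid} with $t=e^{-n^a}$. Then both terms on the right of \eqref{skew} tend to $0$. So Theorem \ref{thmA} becomes false, even for smooth measures, if $e^{-cn}$ is replaced by $e^{-n^a}$ with $a<1/2$.

\end{document}
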